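\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obse}[theo]{Observation}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\MU}{\mathrm{MU}(1)}

\title{Locating the Threshold for $k$-SAT with Bounded Occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k)$ be the largest $s$ such that every $k$-CNF formula with at most $s$ occurrences of each variable is satisfiable. Gebauer, Szab\'o and Tardos showed that $f(k)=\frac{2^{k+1}}{ek}+O(2^k/k^{3/2})$, which left the order of the second term open. We prove that
$f(k)=\frac{2^{k+1}}{ek}+\Theta(2^k/k^{2})$.

The best upper bounds on $f(k)$ come from minimal unsatisfiable formulas of deficiency one. Hoory and Szeider introduced the threshold $f_1(k)$ for this class and computed it for $k\le 9$. We show that $f_1(k)=\lfloor m(k)+o(1)\rfloor$, where $m(k)$ is the maximum of $(2-\lambda)(1+\lambda+\dots+\lambda^{k-1})$ over $1\le\lambda\le2$.
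\end{abstract}

\section{Introduction}

A \emph{$(k,s)$-formula} is a formula in conjunctive normal form in which every clause has exactly $k$ literals, on distinct variables, and every variable occurs in at most $s$ clauses. Let $f(k)$ be the largest $s$ for which all $(k,s)$-formulas are satisfiable. Tovey \cite{T} proved that $f(3)=3$. Kratochv\'il, Savick\'y and Tuza \cite{KST} showed that for every $k\ge3$ satisfiability is already NP-complete for $(k,f(k)+1)$-formulas. So $f(k)$ marks the exact point where the problem turns from trivial to hard. They also derived $f(k)\ge\lfloor 2^k/(ek)\rfloor$ from the Lov\'asz Local Lemma.

Binary trees give unsatisfiable formulas as follows. Put a separate variable on every inner node, and let its value select one of the two children. An assignment then describes a walk from the root to a leaf. For every leaf take the clause which forbids the last $k$ steps of the walk to this leaf. If all leaves have depth $k$, the variable at the root occurs $2^k$ times. In her disproof of Beck's Neighbourhood Conjecture, Gebauer \cite{G} found a much more economical way to cover the branches of a tree by paths. She starts new paths at many different depths, and at each node she divides the unfinished paths between the two children, so that they accumulate without overloading any node.

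After the bounds $f(k)=O(2^k/k^{0.26})$ of Savick\'y and Sgall \cite{SS} and $f(k)=O(2^k\log k/k)$ of Hoory and Szeider \cite{HS2}, this idea gave $f(k)=\Theta(2^k/k)$ in \cite{G2}. Gebauer, Szab\'o and Tardos \cite{GST} then found the leading constant:
\[
f(k)=\Bigl(\frac2e+O\Bigl(\frac1{\sqrt k}\Bigr)\Bigr)\frac{2^k}{k}.
\]
Their lower bound was improved by Harris \cite{H}, who proved that every $(k,s)$-formula with
\begin{equation}\label{eq:harris}
s\le\frac{2^{k+1}(1-1/k)^k}{k-1}-\frac2k
\end{equation}
is satisfiable. To our knowledge these are the best bounds for large $k$. They leave the following question.

\medskip\noindent
\textbf{Problem.} The difference $f(k)-\frac{2^{k+1}}{ek}$ is at least of order $2^k/k^2$ and at most of order $2^k/k^{3/2}$. What is its true order?

\medskip
Our first theorem gives the answer.

\begin{theo}\label{theo:second}
As $k\to\infty$,
\[
\frac{2^{k+1}}{ek}+(1-o(1))\frac{2^k}{ek^2}\;\le\; f(k)\;\le\;\frac{2^{k+1}}{ek}+(3+o(1))\frac{2^k}{ek^2}.
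\]
\end{theo}

The lower bound is a restatement of (\ref{eq:harris}). The upper bound is new, and it follows from a much more precise result. A formula is \emph{minimal unsatisfiable} if it is unsatisfiable and the removal of any clause makes it satisfiable. By Tarsi's lemma \cite{AL} such a formula has more clauses than variables. The class $\MU$ consists of those with \emph{deficiency one}, that is, with exactly one more clause than variables. Hoory and Szeider \cite{HS1} defined $f_1(k)$ as the largest $s$ for which $\MU$ contains no $(k,s)$-formula. Clearly $f(k)\le f_1(k)$, and the tree constructions of \cite{G2,GST} are in fact upper bounds on $f_1(k)$. Put
\[
g(\lambda)=(2-\lambda)(1+\lambda+\dots+\lambda^{k-1}),\qquad m(k)=\max_{1\le\lambda\le2}g(\lambda).
\]

\begin{theo}\label{theo:upper}
For every sufficiently large $k$ and every integer $s>m(k)+440/k$ there is a $(k,s)$-formula in $\MU$.
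\end{theo}

Within this class the construction cannot be improved, apart from the term $440/k$.

\begin{theo}\label{theo:lower}
For every $k\ge1$ and every $s\le m(k)$ there is no $(k,s)$-formula in $\MU$.
\end{theo}

Thus for large $k$ we have $f_1(k)=\lfloor m(k)\rfloor$, unless $m(k)$ lies at most $440/k$ below the next integer, in which case $f_1(k)$ may be larger by one. The earlier bounds on $f_1(k)$ differed by $O(2^k/k^{3/2})$. The values computed in \cite{HS1} show that $m(k)$ is accurate for small $k$ as well.
\[
\begin{array}{c|ccccccc}
k&3&4&5&6&7&8&9\\\hline
f_1(k)&3&4&7&11&17&29&51\\
m(k)&3.0&4.3&6.6&10.5&17.4&29.5&51.0
\end{array}
\]
We do not decide whether $f=f_1$, and so the gap between the constants $1$ and $3$ in Theorem \ref{theo:second} remains. By Theorem \ref{theo:lower}, lowering the $3$ would require formulas of larger deficiency.

Our construction is built on the node splitting of \cite{G}. Recording unfinished clauses by a vector of counts is also the basis of \cite{HS1,GST}. Weighting them by a potential goes back to Erd\H{o}s and Selfridge \cite{ES}, and halving a potential is the strategy in Spencer's tenure game \cite{S}. We add two ingredients. The first is a one-parameter family of potentials which accounts exactly for the occurrences used up by unfinished clauses. The second is a way to halve these potentials with almost no loss while the parameter slowly moves.

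Throughout, $\log$ is the binary logarithm. Asymptotic notation refers to $k\to\infty$ and is uniform in all other quantities. The root of a tree has depth $0$, and a \emph{branch} is a downward path which starts at the root.

\section{The Order of the Second Term}

\emph{Proof of Theorem \ref{theo:second}:} We use the expansion
\begin{equation}\label{eq:exp}
\frac1n\Bigl(1-\frac1n\Bigr)^{n-1}=\frac1{en}\Bigl(1+\frac1{2n}+O(n^{-2})\Bigr).
\end{equation}
For $n=k$ it turns (\ref{eq:harris}) into the stated lower bound. Theorem \ref{theo:upper} gives $f(k)\le m(k)+o(1)$, so the upper bound is a consequence of the next proposition. $\Box$

\begin{prop}\label{prop:m}
We have $m(k)=\frac{2^{k+1}}{ek}\bigl(1+\frac3{2k}+O(k^{-2})\bigr)$.
\end{prop}
\emph{Proof:} For $\lambda\le3/2$ we have $g(\lambda)\le k(3/2)^k$, which is negligible. Otherwise write $\lambda=2(1-\rho)$ with $0\le\rho\le1/4$. Then
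\[
g(\lambda)=\frac{2\rho\,(2^k(1-\rho)^k-1)}{1-2\rho}=2^{k+1}\rho(1-\rho)^{k-2}\bigl(1+O(\rho^2)\bigr)+O(1).
\]
Here $\rho^3(1-\rho)^{k-2}=O(k^{-3})$. The function $\rho(1-\rho)^{k-2}$ is largest at $\rho=1/(k-1)$, and its value there is given by (\ref{eq:exp}) with $n=k-1$. $\Box$

\section{Unsatisfiable Formulas with Few Occurrences}

In this section $k$ is sufficiently large and
\[
D=\lfloor m(k)+440/k\rfloor+1 .
\]
By Proposition \ref{prop:m} we have $D2^{-k}=(2+o(1))/(ek)$.

\subsection{A splitting game}

We represent an unfinished clause by a \emph{chip}, whose \emph{level} is the number of literals it still lacks. A \emph{position} is a collection of at most $D$ chips with levels in $\{0,\dots,k-1\}$. A position without chips of level $0$ can be \emph{split} as follows. First we add \emph{fresh} chips of level $k$ until there are exactly $D$ chips. Then we divide the $D$ chips between two children and lower the level of every chip by one.

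Winning positions are defined inductively. A position is \emph{winning} if it contains a chip of level $0$, or if it can be split into two winning positions.

\begin{lemm}\label{lemm:win}
The empty position is winning.
\end{lemm}

We first check that this lemma gives the required formula.

\medskip\noindent
\emph{Proof of Theorem \ref{theo:upper}:} It is enough to treat $s=D$. By Lemma \ref{lemm:win} there is a finite binary tree of splits whose root is the empty position and each of whose leaves contains a chip of level $0$. Fix one such chip in every leaf. It was created $k$ steps above the leaf and has passed through $k$ inner nodes. As in the introduction, give every inner node a variable, and give every leaf the clause which is false exactly when these $k$ variables all point towards the leaf.

Each assignment leads from the root to some leaf and falsifies the clause of this leaf. Different leaves have different chips, and only $D$ chips pass through a node. So we have an unsatisfiable $(k,D)$-formula.

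Let $F$ be a minimal unsatisfiable subformula, and let $n$ be the number of its variables. By minimality $F$ does not fall into two parts without a common variable. Hence its variables form a connected subtree. Exactly $n+1$ children of nodes of this subtree lie outside it, and the leaf of every clause of $F$ is one of them. So $F$ has at most $n+1$ clauses, and $F\in\MU$ by Tarsi's lemma. $\Box$

\subsection{General facts}

The \emph{weight} of a chip of level $j$ is $2^{-j}$. For a position $v$ let $x_j(v)$ be the number of its chips of level $j$, and put
\[
w_j(v)=2^{-j}x_j(v),\qquad w(v)=\sum_{j<k}w_j(v).
\]
We write $x_k(v)$ for the number of fresh chips added when $v$ is split. The game will be finished by the following standard form of Kraft's inequality.

\begin{obse}\label{obse:kraft}
Every position $v$ with $w(v)\ge1$ is winning.
\end{obse}
\emph{Proof:} We use induction on the least $h$ such that the chips of level at most $h$ have total weight at least $1$. For $h=0$ there is nothing to prove. Otherwise list these chips by increasing level. Every partial sum of their weights is a multiple of the next weight, so some partial sum equals $1/2$. Send this initial segment to one child and all other chips to the other child. In both children the chips of level at most $h-1$ have weight at least $1$. $\Box$

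\medskip
For $1\le\lambda\le2$ and $0\le j\le k$ define
\[
u=\frac1{1+\lambda+\dots+\lambda^{k-1}},\qquad \psi_j=(1+\lambda+\dots+\lambda^{k-j-1})\,u .
\]
Then $\psi_0=1$, $\psi_{k-1}=u>2^{-k}$ and $\psi_k=0$. Moreover
\begin{equation}\label{eq:rec}
\psi_{j-1}=\lambda\psi_j+u\quad(1\le j\le k),\qquad g(\lambda)u=2-\lambda .
\end{equation}
The \emph{potential} of a position is $\Psi_\lambda(v)=\sum_j x_j(v)\psi_j$. Summing (\ref{eq:rec}) over the $D$ chips of a split gives the next identity.

\begin{obse}\label{obse:sum}
In every split of $v$ the potentials of the two children add up to
\[
\lambda\Psi_\lambda(v)+Du=2+\lambda\bigl(\Psi_\lambda(v)-1\bigr)+\bigl(D-g(\lambda)\bigr)u .
\]
\end{obse}

This explains the plan. Suppose that $\Psi_\lambda(v)\ge1$. Since $D>g(\lambda)$, a sufficiently even split gives both children a potential greater than $1$. We spend the surplus on a small increase of $\lambda$. When $\lambda$ reaches $2$, the potential is at most the weight and Observation \ref{obse:kraft} applies. The difficulty is that the surplus can be exponentially small, while a single chip can carry half of the potential.

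We only need $\lambda$ in the interval $[2-10/k,\,2]$. There
$\psi_j=(\lambda^{k-j}-1)/(\lambda^k-1)$ and $(2/\lambda)^k\le e^5+o(1)$, so
\begin{equation}\label{eq:comp}
\tfrac13\lambda^{-j}\le\psi_j\le\lambda^{-j}\le200\cdot2^{-j}\qquad(0\le j\le k-1).
\end{equation}

\subsection{The strategy}

Put
\[
\ell=\lfloor k/4\rfloor,\quad J=\lceil3\log k\rceil,\quad J_0=\lceil J/6\rceil,\quad
\gamma=\bigl(D-m(k)-440/k\bigr)2^{-k}.
\]
Note that $0<\gamma\le2^{-k}$. There are finitely many positions, and their potentials are continuous in $\lambda$. So we can fix an integer $N>\ell$ and a sequence
\[
2-10/k=\lambda_0=\dots=\lambda_\ell<\lambda_{\ell+1}<\dots<\lambda_N=\lambda_{N+1}=\dots=2
\]
such that for all $t$ and all positions $v$
\begin{equation}\label{eq:slow}
|\Psi_{\lambda_{t+1}}(v)-\Psi_{\lambda_t}(v)|\le\gamma/2 .
\end{equation}

Call a chip \emph{heavy} if its level is at most $J$, and \emph{light} otherwise. We grow a tree from the empty position and identify nodes with their positions. A node $v$ is \emph{open} if $w(v)<1$. Only open nodes are split. Let $v$ be an open node of depth $t$. We evaluate all potentials at $\lambda=\lambda_t$, and levels refer to the moment before they are lowered.

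\medskip\noindent
\textbf{Cutting.} If $v$ has a chip of level $1$, we send this chip alone to one child, which is then not open. The other child gets the remaining $D-1$ chips. We call this child \emph{starved} and give it the \emph{ratio} $1$. We call $v$ a \emph{cut node}.

\medskip\noindent
\textbf{Balancing.} If $v$ has no chip of level $1$, we divide its chips between child $0$ and child $1$ in three steps.

\begin{itemize}
\item[\textbf{1.}] List the heavy chips by increasing level and deal them alternately to the two children. Let $H_b$ be the potential which they contribute to child $b$.

\item[\textbf{2.}] Let $M=\sum_{j=J+1}^{k}x_j(v)\psi_{j-1}$ be the potential which the light chips will contribute. Give child $b$ the \emph{ratio}
\[
r_b=\frac12+\frac{H_{1-b}-H_b}{2M}.
\]
Thus $r_0+r_1=1$ and $H_0+r_0M=H_1+r_1M$. For each $j$ with $J<j\le k$ send $\lfloor r_0x_j(v)\rfloor$ chips of level $j$ to child $0$ and the others to child $1$.

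\item[\textbf{3.}] This step is performed only if $t\ge\ell$. Choose $i\in\{k,k-2\}$ such that $x_i(v)$ and $x_{i-1}(v)$ are both at least $D/1000$. A \emph{transfer} moves potential $\theta$ from the child with the larger potential to the other child, in one of the following ways.
\begin{itemize}
\item If $2-\lambda<1/(10k)$, it hands over one chip of level $i$. Then $\theta=\psi_{i-1}\le7u$.
\item If $2-\lambda\ge1/(10k)$ and $i=k$, it hands over $3$ chips of level $k$ and takes back one of level $k-1$. Then $\theta=(2-\lambda)u$.
\item If $2-\lambda\ge1/(10k)$ and $i=k-2$, it hands over $15$ chips of level $k-2$ and takes back $7$ of level $k-3$. Then
\[
\theta=15\psi_{k-3}-7\psi_{k-4}=(2-\lambda)(7\lambda^2+6\lambda+4)u .
\]
\end{itemize}
Make transfers until the two potentials differ by at most $\theta$.
\end{itemize}

In all three cases
\begin{equation}\label{eq:theta}
\frac{u}{10k}\le\theta\le\bigl(D-g(\lambda)\bigr)u-\gamma .
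\end{equation}
The lower bound is immediate. For the upper bound in the first case, note that $g(\lambda)\le2^k/(10k)\le D-8$ and $\gamma\le u$. In the other two cases $\theta\le44(2-\lambda)u\le440u/k$, and we use the definition of $\gamma$.

Let $n_j(v)$ denote the number of chips of $v$ of level at most $j$. The next lemma says, among other things, that the three steps can always be carried out.

\begin{lemm}\label{lemm:inv}
Every open node $v$, of depth $t$ say, has the following properties.
\begin{itemize}
\item[(a)] $n_j(v)\le\lceil2^jk^{-2/3}\rceil$ for $1\le j\le J$.
\item[(b)] If $t\ge\ell$ then $\Psi_{\lambda_t}(v)\ge1$.
\item[(c)] If $v$ is not a cut node, then the balancing split of $v$ is possible, both ratios lie in $[0.3,0.7]$, and Step 3 moves $O(D/k)$ chips.
\end{itemize}
\end{lemm}

\noindent
\emph{Proof of Lemma \ref{lemm:win}:} An open node $v$ of depth $N$ would satisfy $w(v)\ge\Psi_2(v)\ge1$, by (\ref{eq:comp}) and (b). So there is no such node, and the tree is finite. Its leaves are winning by Observation \ref{obse:kraft}. Hence the root is winning. $\Box$

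\subsection{Development along a branch}

We prove Lemma \ref{lemm:inv} by induction on $t$. For the rest of this section fix a branch $v_0,\dots,v_t$ of open nodes, and assume that (a), (b) and (c) hold at $v_0,\dots,v_{t-1}$. We start with three consequences of this assumption.

\begin{obse}\label{obse:heavy}
An open node with property (a) has at most one chip of level at most $J_0$, and its other heavy chips have total weight $o(1)$. The depths of two cut nodes on our branch differ by at least $J_0$.
\end{obse}
\emph{Proof:} We have $2^{J_0}\le4\sqrt k\le k^{2/3}$, so $n_{J_0}\le1$. The other heavy chips have weight at most $\sum_{J_0<j\le J}(k^{-2/3}+2^{-j})=o(1)$. If $v_p$ and $v_q$ were cut nodes with $0<q-p<J_0$, then $v_p$ would have chips of levels $1$ and $1+q-p\le J_0$. $\Box$

\begin{obse}\label{obse:supply}
If $v_p$ is not starved, $0\le h\le4$ and $p+h\le t$, then $x_{k-h}(v_{p+h})\ge D/1000$.
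\end{obse}
\emph{Proof:} An open node has fewer than $2^J$ heavy chips. So a child in a balancing split inherits at most $0.7D+2^J+k+O(D/k)$ chips, and the root inherits none. Hence $x_k(v_p)\ge D/4$. Each further split passes on at least a $0.3$-fraction of these chips, up to an error $O(D/k)$. Finally, $0.3^4/4>1/1000$. $\Box$

\medskip
Let $r(v_q)$ be the ratio given to $v_q$ by its parent. For $0\le p\le q\le t$ put
\[
R(p,q)=\prod_{p<h\le q}2r(v_h).
\]
This is the factor by which the weight of a group of light chips changes between $v_p$ and $v_q$.

\begin{obse}\label{obse:track}
Let $p\le q\le t$, $j\ge J$ and $j+q-p\le k-4$. Then
\[
\bigl|w_j(v_q)-R(p,q)\,w_{j+q-p}(v_p)\bigr|\le k2^{-j}.
\]
These error terms add up to at most $2k^{-2}$ over all $j\ge J$.
\end{obse}
\emph{Proof:} In each of the $q-p$ splits the chips in question are light and are not touched by Step 3. So their number is multiplied by the ratio and rounded. Since no ratio exceeds $1$, the rounding errors amount to at most $k$ chips. $\Box$

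\medskip
The main point is that $R(p,q)$ stays bounded during the lifetime of a chip. This will keep heavy chips rare.

\begin{prop}\label{prop:R}
There is an absolute constant $C$ such that $R(p,q)\le C$ whenever $0\le p\le q\le t$ and $q-p\le k$.
\end{prop}
\emph{Proof:} For $\ell\le p<t$ let $Y(p)$ be the weight of the chips of $v_p$ with levels in $[k-4-\ell,\,k-4]$. We claim that $Y(p)\ge c$ for an absolute constant $c\in(0,1)$. We distinguish two cases.

\begin{itemize}
\item[\textbf{Case 1:}] $R(h,p)\ge1/1000$ for all $h$ with $p-\ell\le h\le p$.

By Observation \ref{obse:heavy} there are at least $\ell/3$ indices $h\in[p-\ell+4,\,p]$ for which $v_{h-4}$ is not starved. For each of them Observation \ref{obse:supply} gives $w_{k-4}(v_h)=\Omega(1/k)$. By Observation \ref{obse:track},
\[
Y(p)\ge\frac\ell3\cdot\frac1{1000}\cdot\Omega(1/k)-2k^{-2}=\Omega(1).
\]

\item[\textbf{Case 2:}] $R(h,p)<1/1000$ for some $h$ with $p-\ell\le h\le p$.

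By Observation \ref{obse:heavy} and (\ref{eq:comp}), the heavy chips of $v_p$ have potential at most $\psi_1+o(1)\le1/2+o(1)$. By (b) and (\ref{eq:comp}), the chips with levels in $(J,k-1]$ therefore have weight at least $1/400-o(1)$. Those with levels in $(J,\,k-4-(p-h)]$ have weight at most
\[
R(h,p)\,w(v_h)+2k^{-2}\le1/1000+o(1),
\]
by Observation \ref{obse:track}. Those with levels above $k-4$ have weight at most $8D2^{-k}=o(1)$. All remaining ones are counted in $Y(p)$, so $Y(p)\ge1/1000$.
\end{itemize}

This proves the claim. Now let $\ell\le p<q\le t$ with $q-p\le\ell$. Since $k-4-2\ell\ge J$ and $v_q$ is open, Observation \ref{obse:track} yields
\[
1>w(v_q)\ge R(p,q)\,Y(p)-2k^{-2}.
\]
So $R(p,q)\le2/c$. Nodes of depth at most $\ell$ have no heavy chips, so the first $\ell$ ratios on the branch equal $1/2$ and do not affect $R$. Any $k$ consecutive later steps can be covered by five blocks of at most $\ell$ steps. Hence $C=(2/c)^5$ will do. $\Box$

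\medskip\noindent
\emph{Proof of Lemma \ref{lemm:inv}:} We verify the three properties for $v_t$.

\medskip\noindent
\textbf{Property (a).} We may assume that $v_t$ has a heavy chip, so that $t\ge k-J$. Let $q\le t$. The chips of level $J$ in $v_q$, if there are any, had level $k-4$ at an earlier node of the branch. Observation \ref{obse:track} and Proposition \ref{prop:R} give
\[
w_J(v_q)\le C\cdot16D2^{-k}+k^{-2}=O(1/k).
\]
Every heavy chip of $v_q$ had level $J$ at one of the last $J$ nodes up to $v_q$. Hence $n_J(v_q)=O(J2^J/k)$.

Now let $j<J$ and $1\le q\le t$. If $v_{q-1}$ is a cut node then $n_j(v_q)\le n_{j+1}(v_{q-1})$. Otherwise Step 1 gives $n_j(v_q)\le\lceil n_{j+1}(v_{q-1})/2\rceil$. By Observation \ref{obse:heavy}, any $J$ consecutive nodes include at most $6$ cut nodes. Iterating $J-j$ times, we get for all $j\le J$
\[
n_j(v_t)\le\bigl\lceil2^{6-(J-j)}\,n_J(v_{t-(J-j)})\bigr\rceil\le\bigl\lceil2^j\cdot O(J/k)\bigr\rceil\le\bigl\lceil2^jk^{-2/3}\bigr\rceil .
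\]

\medskip\noindent
\textbf{Property (b).} First let $t=\ell$. So far all ratios have been $1/2$, and only Step 2 has been used. So every node has received at least $D/2-k$ fresh chips, and for $4\le p\le\ell$
\[
w_{k-4}(v_p)\ge\bigl(\tfrac12-o(1)\bigr)D2^{-k}=\frac{1-o(1)}{ek}.
\]
By Observation \ref{obse:track} we get $w(v_\ell)\ge1/(4e)-o(1)>1/12$. Every chip of $v_\ell$ has level $j\ge3k/4$. For such a level and $\lambda=2(1-5/k)$, inequality (\ref{eq:comp}) gives
\[
\psi_j\ge\tfrac13e^{15/4}\,2^{-j}>14\cdot2^{-j}.
\]
Thus $\Psi_{\lambda_\ell}(v_\ell)>1$.

Now let $t>\ell$ and $\lambda=\lambda_{t-1}$. By (b) for $v_{t-1}$ and Observation \ref{obse:sum}, the children of $v_{t-1}$ have total potential at least $2+(D-g(\lambda))u$, which is at least $2+\gamma$. If $v_{t-1}$ is a cut node, the sibling of $v_t$ has potential exactly $\psi_0=1$, so $\Psi_\lambda(v_t)\ge1+\gamma$. Otherwise the two potentials differ by at most $\theta$, and (\ref{eq:theta}) gives $\Psi_\lambda(v_t)\ge1+\gamma/2$. In both cases (\ref{eq:slow}) shows that $\Psi_{\lambda_t}(v_t)\ge1$.

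\medskip\noindent
\textbf{Property (c).} For $t<\ell$ both ratios are $1/2$ and there is nothing more to check. So let $t\ge\ell$ and suppose that $v_t$ has no chip of level $1$. By (a), Observation \ref{obse:heavy} and (\ref{eq:comp}),
\[
H_0+H_1\le\psi_1+o(1)\le\tfrac12+o(1).
\]
By (b) and Observation \ref{obse:sum} we have $H_0+H_1+M\ge2$. Hence $M\ge3/2-o(1)$ and $|r_b-1/2|\le1/6+o(1)$. So both ratios lie in $[0.3,0.7]$, and Step 2 is possible.

At most one of $v_{t-3},\dots,v_t$ is starved. If neither $v_t$ nor $v_{t-1}$ is starved, then $i=k$ is a valid choice in Step 3, by Observation \ref{obse:supply}. Otherwise neither $v_{t-2}$ nor $v_{t-3}$ is starved, and $i=k-2$ is valid.

After Step 2 the potentials of the children differ only because of rounding. By (\ref{eq:comp}) the difference is at most $2\sum_{j\ge J}\psi_j\le800k^{-3}$. Each transfer changes it by $2\theta$. By (\ref{eq:theta}), Step 3 therefore ends after at most
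\[
\frac{400}{k^3\theta}+1\le\frac{4000\cdot2^k}{k^2}+1=O(D/k)
\]
transfers, each of which moves at most $22$ chips. Each child starts Step 3 with at least $0.3D/1000-1$ chips from each of the levels $i$ and $i-1$. So all transfers can be made. $\Box$

\section{Establishing the Lower Bound for Deficiency One}

We use the following decomposition theorem of Davydov, Davydova and Kleine B\"uning \cite{DDK}; see also \cite{HS1}.

\begin{lemm}[\cite{DDK}]\label{lemm:ddk}
Let $F\in\MU$. Then either $F$ consists of the empty clause, or there are a variable $z$ and a partition of the clauses of $F$ into two parts with the following properties. The two parts have exactly the variable $z$ in common. Deleting the literal $z$ from the clauses of the first part gives a formula $F_0\in\MU$, and deleting the literal $\bar z$ from the clauses of the second part gives a formula $F_1\in\MU$.
\end{lemm}

\noindent
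\emph{Proof of Theorem \ref{theo:lower}:} Choose $\lambda\in[1,2]$ with $g(\lambda)=m(k)$. For a formula $F$ whose clauses have at most $k$ literals put $\Psi(F)=\sum_{K\in F}\psi_{|K|}$. Since $\psi_k=0$, every $(k,s)$-formula has $\Psi(F)=0$. The theorem therefore follows from the next proposition. $\Box$

\begin{prop}
Let $F\in\MU$ have at most $k$ literals in each clause and at most $g(\lambda)$ occurrences of each variable. Then $\Psi(F)\ge1$.
\end{prop}
\emph{Proof:} We use induction on the number of variables. If $F$ consists of the empty clause then $\Psi(F)=\psi_0=1$. Otherwise take $z$, $F_0$ and $F_1$ from Lemma \ref{lemm:ddk}. Let $K$ be a clause of $F$. If the variable $z$ occurs in $K$, then by (\ref{eq:rec}) $K$ contributes $\lambda\psi_{|K|}+u$ to $\Psi(F_0)+\Psi(F_1)$. Otherwise it contributes $\psi_{|K|}\le\lambda\psi_{|K|}$. By the induction hypothesis,
\[
2\le\Psi(F_0)+\Psi(F_1)\le\lambda\Psi(F)+g(\lambda)u=\lambda\Psi(F)+2-\lambda ,
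\]
and so $\Psi(F)\ge1$. $\Box$

\end{document}
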